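\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\E}{\mathbb{E}}
\title{On the Capacity Region of MIMO\\ Cognitive Radios at High SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A cognitive radio that knows the message of a licensed user can both relay it and precode against it. With multiple antennas, the capacity region of this channel is known in general only to within a constant number of bits. This paper determines the whole region to within a gap that vanishes as the signal to noise ratio grows. The result covers almost every channel in which the licensed receiver has fewer antennas than the two transmitters together, every channel with a single antenna at either cognitive node, and every channel with strong interference. The last case needs a new outer bound, and its gap is uniform in all parameters other than those of the cognitive link. For square systems with a random cross link, each weighted sum capacity is found exactly with probability tending to one.
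\end{abstract}

\section{Introduction}
A cognitive radio shares a band with a licensed user and adapts to what it knows about that user. In the model of Devroye, Mitran and Tarokh \cite{DMT}, it knows the licensed message in advance. The capacity region of this model bounds what any weaker form of cognition can deliver.

With single antennas, the region is known for weak interference \cite{WVA}\cite{JV}, for very strong interference \cite{MYK}, and in some further regimes, notably the ``primary decodes cognitive'' regime \cite{RTD2}. For all gains it is known to within one bit \cite{RTD2}.

Sridharan and Vishwanath \cite{SV} studied the multiple antenna (MIMO) channel. They showed that dirty paper coding maximizes the weighted sum $\mu R_p+R_c$ of the licensed and cognitive rates for $\mu\geq1$, under a condition on an associated broadcast channel. The weights $\mu<1$, which favor the cognitive user, were left open. For general matrices, the best result on the whole region that we know of is due to Rini and Goldsmith \cite{RG}. Their additive gap depends on the number of cognitive receive antennas and does not decrease with the signal to noise ratio (SNR).

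In this paper, we replace the constant gap by a vanishing one. Our methods relate to earlier ones as follows.
\begin{enumerate}
\item The coding scheme is a form of the general scheme of \cite{RTD1}. The licensed receiver decodes those spatial streams of the cognitive user that it hears better than the cognitive receiver does. We show that one spatial dimension hidden from the licensed receiver makes this decoding asymptotically free.
\item Without such a dimension, the outer bound of \cite{WVA} and the broadcast channel bound can both stay a constant away from capacity. We add an auxiliary receiver, in the spirit of \cite{GN}, and prove an extremal inequality for three receivers. Its two receiver case is in \cite{WSS}\cite{LV}, and inequalities of this type for fully ordered receivers appear in \cite{LLPS}.
\end{enumerate}

\subsection{Main Contributions}
1. We find the capacity region to within a vanishing gap for every channel that satisfies a rank condition, and for almost every channel in which the licensed receiver has fewer antennas than the two transmitters together.

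2. We give an explicit test under which a boundary point with $\mu<1$ is achieved exactly. For square systems with a random cross link, the test fails with probability $O(1/\mathrm{SNR})$.

3. We find the capacity region of every channel with strong interference to within $O(\mathrm{SNR}^{-1/3})$, where only the SNR of the cognitive link enters.

We do not find the exact region for all channels at finite SNR. One class of channels also remains open at high SNR; it is described at the end of Section \ref{sec:main}.

\subsection{Organization}
Section \ref{sec:model} gives the model and Section \ref{sec:main} states the results. Section \ref{sec:ach} describes the coding scheme, and Section \ref{sec:out} proves the outer bounds. The two are compared in Section \ref{sec:opt}. Section \ref{sec:num} has two examples, and Section \ref{sec:con} concludes.

\section{System Model and Notation}\label{sec:model}
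We write $|A|$ for the determinant, $A^\dagger$ for the conjugate transpose and $\preceq$ for the semidefinite order. Logarithms are natural and $[x]^+=\max(x,0)$. Gaussian vectors are complex and circularly symmetric. The channel is
\begin{equation}
\begin{aligned}
Y_p&=H_{p,p}X_p+H_{c,p}X_c+Z_p=G_pX+Z_p,\\
Y_c&=H_{p,c}X_p+H_{c,c}X_c+Z_c=G_cX+Z_c,
\end{aligned}
\end{equation}
where $X=(X_p,X_c)$. The noises are Gaussian with identity covariance and independent over time. The vectors $X_p,X_c,Y_p,Y_c$ have dimensions $n_{p,t},n_{c,t},n_{p,r},n_{c,r}$. The matrices are fixed and known to all nodes, and $H_{c,c}\neq0$.

The messages $M_p$ and $M_c$ are independent and uniform, with rates $R_p$ and $R_c$. The codeword $X_p^n$ is a function of $M_p$, and $X_c^n$ is a function of both messages. Their average powers are at most $P_p$ and $P_c$. The message $M_p$ is decoded from $Y_p^n$ and $M_c$ from $Y_c^n$. The capacity region $\mathcal C$ is the closure of the set of pairs achievable with vanishing error probability. It is convex, and so is determined by
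\[
C_\mu=\max_{(R_p,R_c)\in\mathcal C}\ \mu R_p+R_c,\qquad\mu\geq0 .
\]

Let $\mathcal S$ be the set of covariances of $X$ that meet both power constraints. For $\Sigma\in\mathcal S$, let $K=K(\Sigma)$ be $\Cov(X_c|X_p)$ for a Gaussian $X$ with covariance $\Sigma$. This is the largest matrix with $\mathrm{diag}(0,K)\preceq\Sigma$, so it is increasing and homogeneous in $\Sigma$. For $j\in\{p,c\}$, define
\[
\psi_j(\Sigma)=\log|I+G_j\Sigma G_j^\dagger|,\quad
\phi_j(Q)=\log|I+H_{c,j}QH_{c,j}^\dagger| .
\]

We use the generalized singular value decomposition \cite{PS}. After unitary rotations at the receivers, there are linear coordinates $(x_A,x_B,x_L,x_0)$ for $X_c$ in which
\begin{equation}\label{gsvd}
H_{c,c}X_c=(x_A,x_B,0),\quad H_{c,p}X_c=((\gamma_ix_i)_{i\in B},x_L,0),
\end{equation}
with all $\gamma_i>0$. Any block may be empty. Both receivers hear the coordinates in $B$. We call $i\in B$, and the corresponding row of the rotated $G_c$, \emph{strong} if $\gamma_i>1$.

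Let $r=\rk\,H_{c,c}$. The same rotation splits $Y_c$ into
\begin{equation}\label{split}
Y_1=FX_c+\Lambda_1X_p+Z_1,\qquad Y_2=\Lambda_2X_p+Z_2,
\end{equation}
where $F$ has $r$ linearly independent rows.

\section{Main Results}\label{sec:main}
Our starting point is the Gaussian form of the outer bound of \cite{WVA}. It follows from that bound and the extremal inequality of \cite{WSS}\cite{LV}; we include the short proof.

\begin{thm}\label{t:out}
If $(R_p,R_c)\in\mathcal C$, then for some $\Sigma\in\mathcal S$ and $0\preceq Q\preceq K$,
\begin{equation}\label{out1}
R_c\leq\phi_c(K),\quad R_p+R_c\leq\psi_p(\Sigma)+\phi_c(Q)-\phi_p(Q).
\end{equation}
Hence, for $0\leq\mu\leq1$, $C_\mu$ is at most
\[
B_\mu=\max_{\Sigma,Q}\ (1-\mu)\phi_c(K)+\mu[\psi_p(\Sigma)+\phi_c(Q)-\phi_p(Q)].
\]
For $\mu\geq1$, $C_\mu=\max_{\Sigma,Q}\ \mu[\psi_p(\Sigma)-\phi_p(Q)]+\phi_c(Q)$.
\end{thm}

The remaining results concern the rest of the region. In the next two theorems, the limit $P\to\infty$ is taken with $P_p$ and $P_c$ equal to fixed positive multiples of $P$.

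\begin{thm}\label{t:high}
Fix the channel and let $\Delta=\max_{0\leq\mu\leq1}(B_\mu-C_\mu)$.
\begin{enumerate}
\item If there is no strong row, or some strong row lies outside the row space of $G_p$, then $\Delta=O(P^{-1/2})$. This holds for almost every channel with $n_{p,r}<n_{p,t}+n_{c,t}$.
\item $\Delta=O(1/\log P)$ for every channel with
\begin{equation}\label{rank}
\rk\begin{bmatrix}G_c\\G_p\end{bmatrix}-\rk\,G_p>
\rk\begin{bmatrix}H_{c,c}\\H_{c,p}\end{bmatrix}-\rk\,H_{c,p}.
\end{equation}
\end{enumerate}
\end{thm}

Condition (\ref{rank}) compares the signals that cause no interference at the licensed receiver. It says that the two transmitters together reach more dimensions of the cognitive receiver with such signals than the cognitive transmitter does alone.

The gap is often exactly zero. Given $\Sigma\in\mathcal S$, let $Q$ maximize $\phi_c(Q)-\phi_p(Q)$ over $0\preceq Q\preceq K$. Write the Gaussian input as $X_c=\Theta X_p+X'+X''$, where $X_p,X',X''$ are independent, $\Cov(X')=K-Q$ and $\Cov(X'')=Q$. Define
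\begin{equation}\label{costa}
\begin{aligned}
\Phi&=(K-Q)H_{c,c}^\dagger(I+H_{c,c}KH_{c,c}^\dagger)^{-1},\\
W&=X'+\Phi(H_{p,c}+H_{c,c}\Theta)X_p .
\end{aligned}
\end{equation}

\begin{thm}\label{t:exact}
1) At any SNR, if $I(W;Y_c)\geq I(W;Y_p)$, then the pair that meets both bounds in (\ref{out1}) with equality is in $\mathcal C$.

2) Let $H_{c,c}$ have full column rank and $H_{c,p}$ full row rank, and let $H_{p,p}$ be arbitrary. Draw $H_{p,c}$ once, with independent standard Gaussian entries. Then for each $\mu\in(0,1)$,
\[
\Pr\{C_\mu=B_\mu\}=1-O(1/P).
\]
\end{thm}

We say that the interference is \emph{strong} if $H_{c,p}^\dagger H_{c,p}\succeq H_{c,c}^\dagger H_{c,c}$. Here $B_\mu-C_\mu$ need not vanish, and a different bound is needed. Let $N(D)$ be $\Cov(Y_1|Y_2)$ in (\ref{split}) for a Gaussian input $X$ with covariance $D$. For $s>0$, let $\mathcal R_s$ be the set of nonnegative pairs such that
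\begin{align}
R_c&\leq\log\Big|I+\frac{FKF^\dagger}{1+s}\Big|+\E\log|I+sN(D)^{-1}|,\label{o1}\\
R_p+R_c&\leq\psi_c(\Sigma)+\E[\psi_p(D)-\psi_c(D)],\label{o2}\\
R_p+R_c&\leq\psi_p(\Sigma)\label{o3}
\end{align}
for some $\Sigma\in\mathcal S$ and some random matrix $0\preceq D\preceq\Sigma$ that takes at most two values.

\begin{thm}\label{t:strong}
Under strong interference, $\mathcal C\subseteq\mathcal R_s$ for all $s>0$. Suppose that $\rho=P_c/\Tr[(FF^\dagger)^{-1}]\geq1$, and put
\[
s=\rho^{1/3},\qquad\delta=4(n_{p,r}+n_{c,r})\rho^{-1/3}.
\]
Then $([R_p-\delta]^+,[R_c-\delta]^+)\in\mathcal C$ for all $(R_p,R_c)\in\mathcal R_s$.
\end{thm}

The number $\rho$ is the SNR per stream of the cognitive link under channel inversion. The gap $\delta$ does not depend on $P_p$, $H_{p,p}$, $H_{p,c}$ or $H_{c,p}$.

If $r=1$, then either there is no strong row or the interference is strong. Theorems \ref{t:high} and \ref{t:strong} therefore cover every channel with $n_{c,t}=1$ or $n_{c,r}=1$. The channels left open at high SNR are those that have a strong row, do not have strong interference, and violate (\ref{rank}). They form a null set unless $n_{p,r}\geq n_{p,t}+n_{c,t}$.

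\section{Achievable Region}\label{sec:ach}
Let $(U,W,V,X)$ be independent of the noises and jointly Gaussian given a finite time sharing variable. Suppose that $X$ meets the power constraints. All mutual informations below are conditioned on the time sharing variable. For any auxiliary vector $T$, define its \emph{surplus}
\[
\sigma(T)=I(T;Y_c)-I(T;Y_p).
\]

\begin{lem}\label{l:ach}
Suppose that $\sigma(U)\geq0$, and that $R_W,R_V\geq0$ satisfy
\begin{align*}
R_W&\leq r_W:=I(W;Y_c|U)-I(W;X_p|U),\\
R_W&\leq I(W;Y_p|U,X_p),\\
R_V&\leq I(V;Y_c|U,W)-I(V;X_p|U,W).
\end{align*}
We allow $R_W=0$ only if $I(W;X_p|U)=0$, and $R_V=0$ only if $I(V;X_p|U,W)=0$. Then $\mathcal C$ contains the pair with $R_c=R_W+R_V$ and
\begin{multline}\label{achsum}
R_p+R_c=I(X;Y_p)+R_V-I(V;Y_p|U,W,X_p)\\
+\min\{0,\sigma(U,W)\}.
\end{multline}
\end{lem}

\begin{IEEEproof}
Split $M_p$ into parts of rates $R_0,R_1,R_2$, and $M_c$ into parts of rates $R_W,R_V$.

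\emph{Encoding rule for the licensed user:} Cloud centers $U^n$ carry $R_0$. Satellites $X_p^n$ carry $R_1$.

\emph{Encoding rule for the cognitive user:} Codewords $W^n$, superposed on $U^n$, carry $R_W$ and are binned against $X_p^n$ at rate $I(W;X_p|U)$. Codewords $V^n$, superposed on $(U^n,W^n)$, carry $R_V$ and are binned against $X_p^n$ at rate $I(V;X_p|U,W)$. The remaining part $X_c-\E[X_c|U,W,V,X_p]$ of the input is Gaussian and independent of $(U,W,V,X_p)$. It is dirty paper coded \cite{Costa} for the licensed receiver and carries $R_2=I(X;Y_p|U,W,V,X_p)$.

\emph{Decoding rule for the cognitive receiver:} It decodes $(U^n,W^n)$ and then $V^n$. By the covering and packing lemmas \cite{EK}, the hypotheses suffice for this if in addition
\begin{equation}\label{r0}
R_0\leq I(U;Y_c)+r_W-R_W.
\end{equation}

\emph{Decoding rule for the licensed receiver:} It decodes $(U^n,X_p^n,W^n)$ jointly, and then the dirty paper code. An error in $W^n$ alone is excluded by the second hypothesis on $R_W$. Errors in $X_p^n$ alone, in both $X_p^n$ and $W^n$, and in $U^n$ are excluded by
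\begin{align}
R_1&\leq I(X_p;W,Y_p|U),\label{r1}\\
R_1&\leq I(X_p,W;Y_p|U)-R_W,\label{r2}\\
R_0+R_1&\leq I(U,X_p,W;Y_p)-R_W=:R^*.\notag
\end{align}
Lowering the positive message rates slightly gives the strict inequalities that these lemmas require.

The right sides of (\ref{r0})--(\ref{r2}) are nonnegative. Those of (\ref{r0}) and (\ref{r2}) add up to at least $R^*+\sigma(U)\geq R^*$. Those of (\ref{r0}) and (\ref{r1}) add up to $R^*+\sigma(U,W)$. We can thus take $R_0+R_1=R^*+\min\{0,\sigma(U,W)\}$. Adding $R_2+R_W+R_V$ gives (\ref{achsum}).
\end{IEEEproof}

\section{Outer Bound on the Capacity Region}\label{sec:out}
Both outer bounds follow from one inequality. Let $(M,X^n)$ be any pair with $\frac1n\sum_i\E\,\Cov(X(i)|M)\preceq\Sigma$. For $\Gamma\succeq0$, \emph{receiver} $\Gamma$ observes $Y_\Gamma(i)=\Gamma^{1/2}X(i)+Z(i)$. Put
\[
\mathcal I(\Gamma)=\tfrac1nI(X^n;Y_\Gamma^n|M),\qquad g_\Gamma(D)=\log|I+D\Gamma|.
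\]
A channel matrix $H$ is equivalent to receiver $H^\dagger H$. Receiver $\Gamma+\Gamma'$ is equivalent to receivers $\Gamma$ and $\Gamma'$ together, with independent noises.

\begin{lem}\label{l:ext}
Let $\Gamma_1\succeq0$ be arbitrary, $0\preceq\Gamma_2\preceq\Gamma_0$ and $\nu\geq0$. Then
\begin{multline}\label{ext}
\mathcal I(\Gamma_1)+\nu\mathcal I(\Gamma_2)-(1+\nu)\mathcal I(\Gamma_0)\\
\leq\max_{0\preceq D\preceq\Sigma}\ g_{\Gamma_1}(D)+\nu g_{\Gamma_2}(D)-(1+\nu)g_{\Gamma_0}(D).
\end{multline}
\end{lem}

\begin{IEEEproof}
By continuity we may assume $\Sigma\succ0$.

\emph{Step 1 (enhancement, as in \cite{WSS}):} Let $D$ be a maximizer. The gradient of $g_\Gamma$ at $D$ is $A(\Gamma)=(I+\Gamma D)^{-1}\Gamma$. For $\Gamma\succ0$ this equals $(D+\Gamma^{-1})^{-1}$, so the map $A$ and its inverse preserve the semidefinite order. By continuity they also do so for singular matrices. The Karush--Kuhn--Tucker conditions give $\Xi,\Omega\succeq0$ with $\Xi D=0$, $\Omega(\Sigma-D)=0$ and
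\begin{equation}\label{kkt}
A(\Gamma_1)+\Xi=A(\Gamma_0)+\nu[A(\Gamma_0)-A(\Gamma_2)]+\Omega .
\end{equation}
Let $\Gamma_+=\Gamma_1+\Xi$. Since $\Xi D=D\Xi=0$, we have $g_{\Gamma_+}(D)=g_{\Gamma_1}(D)$ and $A(\Gamma_+)=A(\Gamma_1)+\Xi$. By (\ref{kkt}), $\Gamma_+\succeq\Gamma_0$. Put $\Delta_1=\Gamma_+-\Gamma_0$ and $\Delta_2=\Gamma_0-\Gamma_2$.

\emph{Step 2 (reduction to one error matrix):} For $t\in[0,1]$, let $E_t$ be the minimum error covariance of $X(i)$ given $M$ and the output block of receiver $\Gamma_0-t\Delta_2$, averaged over $i$. The maximum entropy bound gives
\[
\mathcal I(\Gamma_1)-\mathcal I(\Gamma_0)\leq\mathcal I(\Gamma_+)-\mathcal I(\Gamma_0)\leq\log|I+E_0\Delta_1|.
\]
Let $S_t=\Delta_2^{1/2}E_t\Delta_2^{1/2}$. Updating the estimate of receiver $\Gamma_0-t\Delta_2$ linearly with the output of receiver $t\Delta_2$ shows that $S_0\preceq S_t(I+tS_t)^{-1}$. Hence $S_0\prec I$, and the ordered eigenvalues satisfy $\lambda_k(S_t)\geq\lambda_k(S_0)/(1-t\lambda_k(S_0))$. The derivative of mutual information with respect to SNR is the minimum mean square error \cite{GSV}, so
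\[
\mathcal I(\Gamma_0)-\mathcal I(\Gamma_2)=\int_0^1\Tr(S_t)\,dt\geq-\log|I-S_0|.
\]
The left side of (\ref{ext}) is therefore at most $f(E_0)$, where
\[
f(E)=\log|I+E\Delta_1|+\nu\log|I-E\Delta_2|.
\]
This function is concave on $\{E\succeq0:\Delta_2^{1/2}E\Delta_2^{1/2}\prec I\}$.

\emph{Step 3 (maximization):} Let $e(D')=(I+D'\Gamma_0)^{-1}D'$. Linear estimation gives $E_0\preceq e(\Sigma)$. For all Hermitian $D'$ near $D$,
\[
f(e(D'))=g_{\Gamma_+}(D')+\nu g_{\Gamma_2}(D')-(1+\nu)g_{\Gamma_0}(D').
\]
By (\ref{kkt}), the gradient of the right side at $D$ is $\Omega$. By the chain rule, the gradient of $f$ at $e(D)$ is
\[
\Omega'=(I+\Gamma_0D)\,\Omega\,(I+D\Gamma_0)\succeq0 .
\]
Also $e(\Sigma)-e(D)=(I+D\Gamma_0)^{-1}(\Sigma-D)(I+\Gamma_0\Sigma)^{-1}$, so $\Omega'(e(\Sigma)-e(D))=0$. Concavity now gives
\[
f(E_0)\leq f(e(D))+\Tr[\Omega'(e(\Sigma)-e(D))]=f(e(D)),
\]
which is the right side of (\ref{ext}).
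\end{IEEEproof}

In the next two proofs, $\Sigma$ is the time averaged covariance of a code. We omit the terms $o(n)$ from Fano's inequality. They disappear on passing to a convergent subsequence of the matrices involved.

\begin{IEEEproof}[Proof of Theorem \ref{t:out}]
Fano's inequality gives
\begin{align*}
nR_p&\leq I(M_p;Y_p^n)\leq n\psi_p(\Sigma)-I(X_c^n;Y_p^n|M_p),\\
nR_c&\leq I(X_c^n;Y_c^n|M_p).
\end{align*}
Since $M_p$ determines $X_p^n$, the average covariance of $X_c(i)$ given $M_p$ is at most $K$. Thus $R_c\leq\phi_c(K)$. For $\mu\geq1$, apply Lemma \ref{l:ext} to $(M_p,X_c^n)$ with $\Gamma_1=H_{c,c}^\dagger H_{c,c}$, $\Gamma_0=H_{c,p}^\dagger H_{c,p}$, $\Gamma_2=0$ and $\nu=\mu-1$. This gives the stated upper bound on $C_\mu$, and $\mu=1$ gives (\ref{out1}).

For the lower bound, \cite[Theorem 3.1]{SV} achieves $(R_p,R_c)=(\psi_p(\Sigma)-\phi_p(Q),\phi_c(Q))$ by sending $M_p$ with covariance $\Sigma-\mathrm{diag}(0,Q)\succeq0$ and dirty paper coding $M_c$ with covariance $Q$.
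\end{IEEEproof}

\begin{IEEEproof}[Proof of the outer bound in Theorem \ref{t:strong}]
Under strong interference $\phi_c\leq\phi_p$, so (\ref{out1}) gives (\ref{o3}).

Introduce the auxiliary receiver $Y_s=(Y_1+\sqrt s\,Z',Y_2)$, where $Z'$ is a new standard Gaussian noise. Put
\begin{align*}
na&=I(X^n;Y_c^n|M_c)-I(X^n;Y_s^n|M_c),\\
nb&=I(X^n;Y_p^n|M_c)-I(X^n;Y_c^n|M_c).
\end{align*}
Since $M_c$ is independent of $X_p^n$, we have $I(M_c;Y_s^n)\leq I(X^n;Y_s^n|X_p^n)$. Moreover,
\begin{align*}
I(X^n;Y_c^n|Y_s^n)&\leq n[h(\sqrt sZ')-h(Z_1|Z_1+\sqrt sZ')]\\
&=nr\log(1+s).
\end{align*}
From $nR_c\leq I(M_c;Y_s^n)+I(X^n;Y_c^n|Y_s^n)-na$ we get
\[
R_c\leq\log|I+FKF^\dagger/(1+s)|+r\log(1+s)-a .
\]
From $nR_c\leq I(M_c;Y_c^n)$ and $nR_p\leq I(X^n;Y_p^n|M_c)$ we get
\[
R_p+R_c\leq\psi_c(\Sigma)+b.
\]

For a Gaussian input of conditional covariance $D$, the values of $a$ and $b$ are
\begin{align*}
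a(D)&=r\log(1+s)-\log|I+sN(D)^{-1}|,\\
b(D)&=\psi_p(D)-\psi_c(D).
\end{align*}
Apply Lemma \ref{l:ext} to $(M_c,X^n)$, with $\Gamma_1,\Gamma_0,\Gamma_2$ representing $Y_p,Y_c,Y_s$. It gives $b-\nu a\leq\max_D[b(D)-\nu a(D)]$ for every $\nu\geq0$. By the separating hyperplane theorem, some point $(a^*,b^*)$ in the convex hull of the compact set $\{(a(D),b(D))\}$ has $a^*\leq a$ and $b^*\geq b$. We may take this point on the boundary of the hull, where it is a mixture of two points of the set. This proves (\ref{o1}) and (\ref{o2}).
\end{IEEEproof}

\section{Optimality of the Achievable Region}\label{sec:opt}
In the first two proofs, $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $P$ or $\Sigma$.

\begin{IEEEproof}[Proof of Theorem \ref{t:high}]
It suffices to approach both bounds in (\ref{out1}) at once, uniformly in $(\Sigma,Q)$.

\emph{Step 1 (the outer bound):} Let $\phi_+$ be defined like $\phi_p$, for a receiver that hears $x_A$, $(\max(1,\gamma_i)x_i)_{i\in B}$ and $x_L$. Given $X_p$, both actual receivers are degraded versions of it. The function $\phi_+-\phi_p$ is increasing, since its gradient is positive semidefinite. Hence
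\[
\phi_c(Q)-\phi_p(Q)\leq\phi_+(K)-\phi_p(K).
\]

Let $\eta=P^{-1/2}$. Replace $\Sigma$ by $(1-\eta)\Sigma+\eta\Sigma_0$, where $\Sigma_0\in\mathcal S$ is diagonal and spreads each power equally over the antennas. The new $\Sigma$ and $K$ are at least $1-\eta$ times the old ones. So $\phi_c(K)$, $\psi_p(\Sigma)$ and $\phi_+(K)-\phi_p(K)$ decrease by at most $O(\eta)$. We now have $\Sigma\succeq c\sqrt P\,I$ and $K\succeq c\sqrt P\,I$.

Take $X$ Gaussian with this covariance, and put
\[
\ell_1=\log|\Cov(x_A,x_B|X_p)|,\quad
\ell_2=\log|\Cov(x_A|x_B,x_L,X_p)|.
\]
Let $\kappa=\sum_{i\in B}[-\log\gamma_i^2]^+$. Dropping the identity matrices in $\phi_c$, $\phi_+$ and $\phi_p$, on the blocks that each receiver hears, costs $O(\eta)$. The two bounds in (\ref{out1}) are thus at most
\begin{equation}\label{target}
\ell_1+O(\eta)\quad\text{and}\quad\psi_p(\Sigma)+\ell_2+\kappa+O(\eta).
\end{equation}

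\emph{Step 2 (the rates):} Let $J\subseteq B$ contain all the strong indices, and let $J'=B\setminus J$. Take $W$ to be the entries of the noiseless output $G_cX$ indexed by $J$, and $V$ those indexed by $A\cup J'$. Let $U$ be empty, or one entry of $\Lambda_2X_p$. Given $X_p$, the vectors $W$ and $V$ are shifts of $x_J$ and $(x_A,x_{J'})$. The cognitive receiver sees each of their entries in unit noise. Given $X_p$, the licensed receiver sees $x_i$ in noise of variance $\gamma_i^{-2}$. Therefore, for large $P$, the rates
\begin{align*}
R_W&=\log|\Cov(x_J|X_p)|-\textstyle\sum_{i\in J}[-\log\gamma_i^2]^+,\\
R_V&=\log|\Cov(x_A,x_{J'}|x_J,X_p)|
\end{align*}
satisfy the rate hypotheses of Lemma \ref{l:ach}. Further,
\begin{align*}
R_V&-I(V;Y_p|U,W,X_p)\\
&=\log|\Cov(x_A,x_{J'}|x_J,X_p,Y_p)|\\
&\geq\ell_2+\log|\Cov(x_{J'}|x_J,x_L,X_p,Y_p)|\\
&\geq\ell_2-\textstyle\sum_{i\in J'}\log\gamma_i^2-O(\eta).
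\end{align*}
Apart from the last term of (\ref{achsum}), these rates are within $O(1)$ of (\ref{target}). They are within $O(\eta)$ in the \emph{main mode}, where $J$ is the set of strong indices and $U$ is empty.

\emph{Step 3 (the surplus):} Let $T=G'X$, where $G'$ consists of linearly independent rows of $G_c$. Then $\Cov(T|Y_c)\preceq I$, and so $\sigma(T)\geq\log|\Cov(T|Y_p)|$. If $\Pi_0$ is the orthogonal projection on $\ker G_p$, then
\[
\Cov(X|Y_p)=(\Sigma^{-1}+G_p^\dagger G_p)^{-1}\succeq cI+c\sqrt P\,\Pi_0 .
\]
Hence $\sigma(T)\geq-C$ always, and
\begin{equation}\label{big}
\sigma(T)\geq\tfrac12\log P-C
\end{equation}
if some row of $G'$ lies outside the row space of $G_p$.

Under the hypothesis of part 1, the main mode has either an empty $W$ or a surplus satisfying (\ref{big}). The last term of (\ref{achsum}) then vanishes for large $P$, and $\Delta=O(\eta)$.

To see that this is the generic case, write a strong row as $(u^\dagger H_{p,c},\,u^\dagger H_{c,c})$. The unit vector $u$ depends only on $H_{c,c}$ and $H_{c,p}$. The row lies in the row space of $G_p$ only if $u^\dagger H_{p,c}$ lies in a given affine subspace of dimension $\rk\,G_p-\rk\,H_{c,p}$. If $n_{p,r}<n_{p,t}+n_{c,t}$, this dimension is almost always $[n_{p,r}-n_{c,t}]^+<n_{p,t}$.

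For part 2, note that the right side of (\ref{rank}) is the size of the block $A$. So some row of $G_c$ outside this block is not in the row space of $G_p$. Define a second mode as follows. If the row is in block $B$, take $J=B$ and $U$ empty. Otherwise keep $J$ as in the main mode, and let $U$ be the corresponding entry of $\Lambda_2X_p$. In both cases $\sigma(U)\geq0$ for large $P$, and $\sigma(U,W)$ satisfies (\ref{big}). Using the second mode for a fraction $O(1/\log P)$ of the time makes the average of $\sigma(U,W)$ nonnegative. By Step 2, this costs $O(1/\log P)$ in rate.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:exact}]
1) Take $U$ empty and $W$ as in (\ref{costa}). As in \cite{Costa}, $W-\Phi Y_c$ is the error in estimating $X'$ from $(X_p,Y_c)$, and is independent of that pair. Hence
\[
\Cov(W|Y_c)=\Cov(X'|X_p,Y_c),\quad r_W=\phi_c(K)-\phi_c(Q).
\]
Take $R_W=r_W$. Comparing the maximizer $Q$ with the candidate $K$ gives
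\[
R_W\leq\phi_p(K)-\phi_p(Q)=I(W;Y_p|X_p).
\]
Let $V$ be the analogous dirty paper variable for $X''$, with $(X_p,X')$ as known interference. It supports $R_V=\phi_c(Q)$, and $I(V;Y_p|W,X_p)=\phi_p(Q)$. Since $\sigma(W)\geq0$, Lemma \ref{l:ach} gives equality in (\ref{out1}).

2) The definition of $B_\mu$ does not involve $H_{p,c}$. Fix a maximizer $(\Sigma,Q)$ that does not depend on it; nor will the constants below. The objective, maximized over $Q$, is increasing in $\Sigma$. So we may assume that $X_p$ has power $P_p$.

Put $t=n_{c,t}$. By the rank assumptions, $\phi_c(K)\leq t\log P+C$, $\psi_p(\Sigma)\leq n_{p,r}\log P+C$ and
\[
\phi_c(Q)-\phi_p(Q)\leq(\phi_+-\phi_p)(P_cI)\leq(t-n_{p,r})\log P+C.
\]
The choice $\Sigma=\Sigma_0$, $Q=K$ shows that $B_\mu\geq t\log P-C$. As $\mu<1$, the maximizer has $\phi_c(K)\geq t\log P-C$. Thus $cPI\preceq K\preceq CPI$ for large $P$. It follows that $I(X_p;Y_p)=\psi_p(\Sigma)-\phi_p(K)\leq C$, and so
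\begin{equation}\label{hidden}
\Cov(X_p|Y_p)\succeq c\,\Cov(X_p)\succeq cP\,vv^\dagger
\end{equation}
for some unit vector $v$.

By \cite{BLPS}, the maximum of $\phi_c-\phi_p$ over $0\preceq Q\preceq K$ is attained at a matrix $Q=K^{1/2}\Pi K^{1/2}$, with $\Pi$ an orthogonal projection. We use this $Q$. If $\Pi=I$, then $W=0$ and part 1 applies. Otherwise $X'=\Pi_1(X'+X'')$, where $\Pi_1=K^{1/2}(I-\Pi)K^{-1/2}$ has its nonzero singular values in $[c,C]$. Also $\Phi=\Pi_1(K^{-1}+H_{c,c}^\dagger H_{c,c})^{-1}H_{c,c}^\dagger$ has norm at least $c$.

The vector $W$ lies in the range of $\Pi_1$. On that range, $\Cov(W|Y_c)\preceq CI$ and $\Cov(W|X_p,Y_p)\succeq cI$. The coefficient of $X_p$ in $\E[W|X_p,Y_p]$ is $\Phi H_{p,c}+\Psi$, where $\Psi$ does not depend on $H_{p,c}$. The law of total covariance and (\ref{hidden}) give
\[
\sigma(W)\geq\log\big(1+cP\|(\Phi H_{p,c}+\Psi)v\|^2\big)-C .
\]
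Since $H_{p,c}v$ is a standard complex Gaussian vector, the right side is negative with probability $O(1/P)$. Outside this event, part 1 gives $C_\mu=B_\mu$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the gap in Theorem \ref{t:strong}]
Fix $\Sigma$. For each value of $D$ we build a Gaussian distribution, and we time share between the two.

\emph{Step 1 (limiting the self noise):} Feed the channel with a Gaussian input $\xi$ of covariance $D$. Let $O=(Y_1-Z_1)+\sqrt sZ'$ and $D_1=\Cov(\xi|O)$. Write $N=N(D)$ and $N_1=N(D_1)$. Each eigenvalue $1+t$ of $N$ becomes the eigenvalue $1+st/(s+t)$ of $N_1$. Thus $N_1\preceq(1+s)I$. Since
\[
1+\frac{st}{s+t}\leq\Big(1+\frac1s\Big)\frac{(1+s)(1+t)}{1+s+t},
\]
the right side of (\ref{o1}) for this value of $D$ is at most
\begin{equation}\label{rc}
\log|(1+s)I+FKF^\dagger|-\log|N_1|+r/s .
\end{equation}
With $b=\psi_p-\psi_c$ as before,
\begin{align}
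b(D_1)-b(D)&=I(O;Y_c)-I(O;Y_p)\notag\\
&\geq-I(O;\xi|Y_c)\geq-r/s.\label{bb}
\end{align}

\emph{Step 2 (the input):} Take independent Gaussian vectors $\hat X$, $\xi_1$ and $X_0$. The first two have covariances $\Sigma-D_1$ and $D_1$. The third is supported on the cognitive antennas, and its image under $F$ has covariance $(s^2+s)I$. This takes power $(s^2+s)P_c/\rho\leq2P_c/s$. Hence
\[
X=(T+\xi_1)/\sqrt{1+2/s},\qquad T=\hat X+X_0,
\]
meets the power constraints. Scaling a covariance by $1/(1+2/s)$ lowers $\psi_j$ by at most $2n_{j,r}/s$. Since $I(X;Y_p)+\sigma(T)=I(T;Y_c)+I(X;Y_p|T)$, (\ref{bb}) gives
\begin{equation}\label{sums}
\begin{aligned}
I(X;Y_p)&\geq\psi_p(\Sigma)-\delta,\\
I(X;Y_p)+\sigma(T)&\geq\psi_c(\Sigma)+b(D)-\delta .
\end{aligned}
\end{equation}

\emph{Step 3 (a binning variable):} Let $\Upsilon$ be the regression coefficient of $Y_1$ on $Y_2$ when the input is $\xi_1$. Put $G'=[\Lambda_1-\Upsilon\Lambda_2\ \ F]$. Then $G'\xi_1+Z_1-\Upsilon Z_2$ has covariance $N_1$, and in particular $\Cov(G'\xi_1)\preceq sI$. Estimating $G'T$ by $\sqrt{1+2/s}\,(Y_1-\Upsilon Y_2)$ gives
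\[
\Cov(G'T|Y_c)\preceq(1+2/s)N_1 .
\]
On the other hand, $\hat X+\xi_1$ has covariance $\Sigma$, so
\begin{align*}
FKF^\dagger&=\Cov(G'\hat X+G'\xi_1|X_p)\\
&\preceq(1+1/s)\Cov(G'\hat X|X_p)+(1+s)sI .
\end{align*}
Adding the independent contribution of $X_0$, we obtain
\[
\Cov(G'T|X_p)\succeq\frac{(1+s)I+FKF^\dagger}{1+1/s}.
\]
By (\ref{rc}), $h(G'T|X_p)-h(G'T|Y_c)$ falls short of the right side of (\ref{o1}) by at most $4r/s\leq\delta$.

\emph{Step 4 (splitting $T$):} On the support of $T$, choose coordinates in which $\Cov(T|Y_c)=I$ and $\Cov(T|X_p)=\mathrm{diag}(d_i)$. Let $W$ consist of the coordinates with $d_i>1$, and $U$ of the rest. Then $U$ and $W$ are independent given $Y_c$, and also given $X_p$. Therefore
\[
r_W=\sum_i[\log d_i]^+\geq h(G'T|X_p)-h(G'T|Y_c),
\]
where the inequality follows from eigenvalue interlacing.

If $\sigma(U)<0$, we discard $U$. This leaves $r_W$ unchanged. It does not lower the surplus, because
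\[
\sigma(W)\geq h(W|U,Y_p)-h(W|U,Y_c)=\sigma(T)-\sigma(U).
\]
In either case we end with $\sigma(U)\geq0$ and $\sigma(U,W)\geq\sigma(T)$. Strong interference gives
\[
r_W\leq I(W;Y_c|U,X_p)\leq I(W;Y_p|U,X_p).
\]

Now average over $D$ and apply Lemma \ref{l:ach} with $V$ empty. Note that $r_W>0$ unless $W$ is empty. Since $\mathcal C$ is closed, it contains every nonnegative pair with $R_c\leq r_W$ and $R_p+R_c\leq I(X;Y_p)+\min\{0,\sigma(T)\}$. By Step 3 and (\ref{sums}), these bounds are within $\delta$ of (\ref{o1})--(\ref{o3}).
\end{IEEEproof}

\section{Numerical Results}\label{sec:num}
We first consider two antennas at each node, with
\[
H_{p,p}=H_{c,c}=I,\quad H_{c,p}=\mathrm{diag}(2,\tfrac12),\quad P_p=45,\quad P_c=8 .
\]
One direction is strong and the other is weak. The largest cognitive rate is $\log25$, or $4.64$ bits, and it forces $K=4I$ with uncorrelated inputs. The sum bound in (\ref{out1}) is then maximized by $\Cov(X_p)=\mathrm{diag}(15,30)$ and $Q=\mathrm{diag}(0,4)$. It gives $R_p\leq\log102.4$, or $6.68$ bits. The scheme of \cite{SV} reaches $4.91$ bits at this cognitive rate.

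Let $(h_1,h_2)$ be the first row of $H_{p,c}$. The variable $W$ in (\ref{costa}) is scalar, with $\Cov(W|Y_c)=4/5$ and
\[
\Cov(W|Y_p)=\tfrac4{17}+5.1\,|h_1-\tfrac{10}{17}|^2+1.2\,|h_2|^2 .
\]
By Theorem \ref{t:exact}, $(6.68,4.64)$ bits is the corner point of the capacity region whenever the last two terms add up to at least $48/85$.

Next, take single antennas with $H_{p,c}=H_{c,c}=1$, $H_{p,p}=H_{c,p}=2$ and $P_p=P_c=P$. The interference is strong and (\ref{rank}) fails. Let $\mu=1/2$, let $\varrho$ be the correlation of the inputs, and let $t=G_cDG_c^\dagger$. As $P\to\infty$, the average of (\ref{o1}) and (\ref{o2}) is, up to $o(1)$ at its maximum,
\[
\log P+\tfrac12\log\big[2(1+\varrho)(1-\varrho^2)\big]+\tfrac12\log\frac{1+4t}{(1+t)^2}.
\]
The maximum is at $\varrho=1/3$ and $t=1/2$, where (\ref{o3}) is slack. Theorem \ref{t:strong} gives
\[
C_{1/2}=\log(16P/9)+o(1).
\]
The bound $B_{1/2}$ exceeds this by $\frac12\log3+o(1)$, or $0.79$ bits. Up to $o(1)$, it is attained at $R_c=\log(8P/9)$ and $R_p+R_c=\log(32P/3)$. Full cooperation between the transmitters allows the sum rate $\log(40P/3)$ at this $R_c$. So the broadcast channel bound does not remove the difference.

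\section{Conclusions}\label{sec:con}
We found the capacity region of the MIMO cognitive channel to within a vanishing gap for almost all channels with $n_{p,r}<n_{p,t}+n_{c,t}$, for all channels with a single antenna at either cognitive node, and for all channels with strong interference. When a dimension of the cognitive receiver is hidden from the licensed receiver in the sense of (\ref{rank}), the region is described by (\ref{out1}), and Theorem \ref{t:exact} shows that this description is often exact. Under strong interference, it is described by (\ref{o1})--(\ref{o3}). Channels with mixed interference and no hidden dimension remain open.

\end{document}
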